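\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bem}{\mathcal{BEM}^{Y_0,Q}}
\newcommand{\bev}{\mathcal{BE}^{Y_0,Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\pagestyle{plain}
\title{Barbasch-Evens-Magyar varieties and principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of [L.~Escobar-B.~J.~Wyser-A.~Yong '17]. It says that a \emph{Barbasch-Evens-Magyar variety} is equivariantly isomorphic to the quotient of [D.~Barbasch-S.~Evens '94], and that its map to a symmetric orbit closure has smooth fibers of the expected dimension over the open orbit. The substitution of [P.~Magyar '98] exhibits this variety as the base of a principal bundle whose total space is a direct product. That single step constructs the quotient, identifies it, and proves it smooth. The chain rule then handles the fibers. Neither Zariski's main theorem nor generic smoothness is invoked, and the argument extends to every characteristic other than~$2$.
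\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive complex algebraic group $\sG$, a Borel subgroup $\sB$, and the flag variety $X=\sG/\sB$. An involution $\theta$ of $\sG$ determines a {\bf symmetric subgroup} $\sK$, the identity component of $\sG^\theta$. Both $\sB$ and $\sK$ have finitely many orbits on $X$. The orbit closures are often singular, so one studies them through smooth varieties that map onto them.

For $\sB$, these are the \emph{Bott-Samelson varieties}, built in 1973--74 by H.~C.~Hansen \cite{Hansen} and M.~Demazure \cite{Demazure} as quotients of products of parabolic subgroups. In 1994, D.~Barbasch-S.~Evens \cite{BE} gave the corresponding quotients $\bev$ for $\sK$. Soon afterwards, P.~Magyar \cite{Magyar96,Magyar98} realized the Bott-Samelson varieties as fiber products.

In 2017, L.~Escobar-B.~J.~Wyser-A.~Yong \cite{EWY} introduced the analogous fiber product $\bem$ for $\sK$, with a projection $\varphi$ onto a $\sK$-orbit closure $Y$. Their main theorem \cite[Theorem~3.3]{EWY} has two parts:
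\begin{enumerate}
\item[(I)] $\bem$ and $\bev$ are isomorphic $\sK$-varieties; and
\item[(II)] over the open orbit of $Y$, the fibers of $\varphi$ are smooth of the expected dimension.
\end{enumerate}
Their argument takes the existence of the quotient from \cite{GZ}, smoothness from a tower of $\mathbb{P}^1$-bundles, and the image of $\varphi$ from \cite[Proposition~6.4]{BE}. For (I), they check that a morphism is bijective and apply Zariski's main theorem. For (II), they apply generic smoothness and translate the resulting open set by $\sK$.

The simplest earlier route to (I) that we know is to adapt \cite[Theorem~1(i)]{Magyar96}, as worked out in greater generality by S.~Larson \cite[Section~1]{Larson}. This already avoids Zariski's main theorem. There, two mutually inverse substitutions on a power of $\sG$ are descended to quotient ringed spaces, the desired quotient is embedded in an ambient one, and its image is identified. Smoothness and dimension come from a separate recursion on fiber bundles.

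The Schubert analogue of (II) is the smoothness of L.~Escobar's \emph{brick manifolds} \cite[Theorem~3.3]{Escobar}. In that setting the map is a direct product over the open orbit (see \cite[Section~1]{Larson}), but this fails for $\sK$ (Example~\ref{ex:two}). Recently, W.~Graham-M.~Jeon-S.~Larson \cite{GJL} proved that \emph{all} fibers are smooth for a particular family of resolutions with $\sK=\mathsf{GL}_p\times\mathsf{GL}_q$.

We prove the whole theorem (Theorem~\ref{thm:main}) from two observations:
\begin{itemize}
\item The preimage of $\bem$ in a power of $\sG$ is a direct product of smooth varieties. Since a principal bundle stays principal on restriction, this yields at once the existence of $\bev$, part (I), smoothness, and the dimension. No ambient quotient, embedding argument, or tower of bundles is needed.
\item The orbit map of $\varphi(z)$ factors through $\varphi$. Hence $\varphi$ is a submersion at every point $z$ above the open orbit, which is (II).
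\end{itemize}

The substitution in the first step is Magyar's, and its use on $\sG$ itself is explicit in \cite{Larson}. The second step is a standard device for equivariant maps to homogeneous spaces. We claim neither as new. Our contribution is the shortened proof: relative to \cite{Magyar96,Larson} it keeps the formula and drops the constructions around it, and relative to \cite{EWY} it also drops both of the general theorems used there. Those two steps of \cite{EWY} require characteristic $0$, whereas our proof carries over to odd characteristic (Corollary~\ref{cor:charp}).

\section{Background on $\sK$-orbits and principal bundles}\label{sec:background}

Subvarieties carry their reduced structure. A {\bf manifold} is a smooth connected (hence irreducible) variety.

Let $s_1,\ldots,s_r$ be the simple reflections of the Weyl group. Let $\sP_j\supset\sB$ be the minimal parabolic subgroup attached to $s_j$, and $\pi_j:X\to\sG/\sP_j$ the projection. For $Z\subseteq X$, put $s_j\star Z=\pi_j^{-1}(\pi_j(Z))$. These operators give the monoid action of R.~W.~Richardson-T.~A.~Springer \cite{RS} on $\sK$-orbit closures. If $Q=(j_1,\ldots,j_N)$ is a {\bf Demazure word} for $w$, meaning that $w$ is the product of $s_{j_1},\ldots,s_{j_N}$ in their monoid, then by definition
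\begin{equation}\label{eq:star}
w\star Z=s_{j_1}\star(s_{j_2}\star\cdots\star(s_{j_N}\star Z)\cdots).
\end{equation}
This formula is all we need to know about $w$.

We use three textbook facts, valid over any algebraically closed field.
\begin{enumerate}
\item[(F1)] An orbit of an algebraic group is smooth and open in its closure \cite[1.8]{Borel}. Its dimension is that of the group minus that of a stabilizer.
\item[(F2)] If $\mathsf{U}^-$ is the unipotent radical of a Borel subgroup opposite to $\sB$, then multiplication $\mathsf{U}^-\times\sB\to\sG$ is an open immersion \cite[14.14]{Borel}.
\item[(F3)] (Jacobian criterion.) If a morphism of manifolds $Z\to Z'$ has surjective differential at every point, then its nonempty scheme-theoretic fibers are smooth of pure dimension $\dim Z-\dim Z'$ \cite[Proposition~III.10.4]{Hartshorne}.
\end{enumerate}

Suppose a connected algebraic group $\sH$ acts on a variety $E$ from the right. The {\bf quotient} $E/\sH$ is the set of orbits, with the quotient topology and the sheaf of invariant regular functions. A morphism $\rho:E\to Z$ is a {\bf principal $\sH$-bundle} if $Z$ is covered by Zariski open sets $V$ over which $\rho$ is equivariantly isomorphic to the projection $V\times\sH\to V$. It is immediate that products of principal bundles are principal, and that so is $\rho^{-1}(Z')\to Z'$ for any subvariety $Z'\subseteq Z$. By (F2), $\sG\to X$ is trivial over $\mathsf{U}^-\sB/\sB$ and its translates, so it is a principal $\sB$-bundle.

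\begin{lemma}\label{lem:bundle}
If $\rho:E\to Z$ is a principal $\sH$-bundle, then $\rho$ identifies $E/\sH$ with $Z$. Moreover, $\dim E=\dim Z+\dim\sH$, and $E$ is a manifold if and only if $Z$ is.
\end{lemma}

\begin{proof}
The projection $V\times\sH\to V$ is open, its fibers are the orbits, and an invariant regular function $f$ is the pullback of $f(\,\cdot\,,1)$. Thus $E/\sH=Z$. Local dimensions and tangent space dimensions add in a product, and $\sH$ is smooth; this gives the claims on dimension and smoothness. Finally, $\rho$ is an open surjection with connected fibers, so $E$ is connected exactly when $Z$ is.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $y\in X$ and $\cO=\sK y$. The orbit map $a_y:\sK\to\cO$, $k\mapsto ky$, has surjective differential at $1$.
\end{lemma}

\begin{proof}
Let $\sB_y$ be the stabilizer of $y$ in $\sG$. Since $T_yX=\Lie\sG/\Lie\sB_y$, the kernel of the differential is
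\begin{equation}\label{eq:lie}
\Lie\sK\cap\Lie\sB_y=\Lie(\sK\cap\sB_y).
\end{equation}
The equality holds because, for $\xi$ on the left, $\exp(t\xi)$ lies in both groups. So the rank is $\dim\sK-\dim(\sK\cap\sB_y)$, which equals $\dim T_y\cO$ by (F1).
\end{proof}

\section{Barbasch-Evens-Magyar varieties}\label{sec:main}

Fix a closed $\sK$-orbit $Y_0\subseteq X$, with preimage $\widetilde{Y_0}\subseteq\sG$, and any word $Q=(j_1,\ldots,j_N)$. Let $\sB^{N+1}$ act on $\sG^{N+1}$ by
\begin{equation}\label{eq:action}
(p_{N+1},\ldots,p_1)\cdot(b_{N+1},\ldots,b_1)
=(p_{N+1}b_{N+1},\ b_{N+1}^{-1}p_Nb_N,\ \ldots,\ b_2^{-1}p_1b_1),
\end{equation}
and let $\sK$ act by left multiplication on $p_{N+1}$. These actions commute, and they preserve
\[
M:=\widetilde{Y_0}\times\sP_{j_N}\times\cdots\times\sP_{j_1}.
\]

\begin{definition}[\cite{BE,EWY}]
The {\bf Barbasch-Evens variety} is
\[
\bev=\widetilde{Y_0}\times^{\sB}\sP_{j_N}\times^{\sB}\cdots\times^{\sB}\sP_{j_1}/\sB:=M/\sB^{N+1}.
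\]
The {\bf Barbasch-Evens-Magyar variety} $\bem$ is the fiber product
\[
Y_0\times_{\sG/\sP_{j_N}}X\times_{\sG/\sP_{j_{N-1}}}\cdots\times_{\sG/\sP_{j_1}}X,
\]
with the diagonal $\sK$-action. It consists of the $(x_{N+1},\ldots,x_1)\in X^{N+1}$ such that
\begin{equation}\label{eq:chain}
x_{N+1}\in Y_0\quad\text{and}\quad\pi_{j_i}(x_{i+1})=\pi_{j_i}(x_i)\ \text{ for }1\le i\le N.
\end{equation}
\end{definition}

We do not assume that $M/\sB^{N+1}$ is a variety; the proof will show it. Let $\varphi:\bem\to X$ be the $\sK$-equivariant projection to $x_1$.

\begin{theorem}[{\cite[Theorem~3.3]{EWY}}]\label{thm:main}
Let $Q$ be a Demazure word for $w$, reduced or not, and let $Y=w\star Y_0$. Then $\bem$ is a manifold of dimension $\dim Y_0+N$, the image of $\varphi$ is $Y$, and:
\begin{itemize}
\item[(I)] There is a $\sK$-equivariant isomorphism of varieties $\bev\cong\bem$.
\item[(II)] If $\cO$ is the $\sK$-orbit with closure $Y$, then for every $y\in\cO$ the scheme-theoretic fiber $\varphi^{-1}(y)$ is nonempty and smooth, of pure dimension $\dim\bem-\dim Y$.
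\end{itemize}
\end{theorem}

\begin{proof}
\noindent\textsf{Part (I):}
The partial products $g_i=p_{N+1}p_N\cdots p_i$ define an automorphism of the variety $\sG^{N+1}$, with inverse given by $p_{N+1}=g_{N+1}$ and $p_i=g_{i+1}^{-1}g_i$. In these new coordinates the action \eqref{eq:action} is $g_i\mapsto g_ib_i$, and the $\sK$-action is $g_i\mapsto kg_i$. Therefore
\[
\rho:\sG^{N+1}\to X^{N+1},\qquad(p_{N+1},\ldots,p_1)\mapsto(g_{N+1}\sB,\ldots,g_1\sB),
\]
is a $\sK$-equivariant principal $\sB^{N+1}$-bundle for \eqref{eq:action}. With $x_i=g_i\sB$, the conditions \eqref{eq:chain} read $p_{N+1}\in\widetilde{Y_0}$ and $p_i=g_{i+1}^{-1}g_i\in\sP_{j_i}$. That is,
\[
\rho^{-1}(\bem)=M.
\]
So $M\to\bem$ is a $\sK$-equivariant principal $\sB^{N+1}$-bundle, and Lemma~\ref{lem:bundle} gives (I).

By (F1), $Y_0$ is a manifold. By the same lemma, so are $\widetilde{Y_0}$, hence the product $M$, hence $\bem$. As $\dim\sP_j=\dim\sB+1$, the last has dimension $\dim Y_0+N$.

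\smallskip
\noindent\textsf{Part (II):}
By \eqref{eq:star}, a point $x_1$ lies in $Y$ exactly when there are $x_2,\ldots,x_{N+1}$ satisfying \eqref{eq:chain}. Thus $\varphi$ has image $Y$. Since $\cO$ is open in $Y$, the restriction $\varphi:\varphi^{-1}(\cO)\to\cO$ is a surjective morphism of manifolds. For $z\in\varphi^{-1}(\cO)$, let $a_z$ be the map $k\mapsto kz$ on $\sK$. Equivariance says that
\[
\varphi\circ a_z=a_{\varphi(z)}.
\]
The right side has surjective differential at $1$ by Lemma~\ref{lem:orbit}. By the chain rule, $d\varphi_z$ is surjective, and (F3) gives (II).
\end{proof}

\begin{remark}
The isomorphism is the one in \cite{EWY}. Since $g_1=p_{N+1}\cdots p_1$, it carries $\varphi$ to the multiplication map $[p_{N+1},\ldots,p_1]\mapsto p_{N+1}\cdots p_1\sB$ of \cite{BE}.
\end{remark}

This completes the proof of the theorem of \cite{EWY}. The rest of the paper is supplementary.

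In positive characteristic, the Frobenius map of $\mathbb{P}^1$ is a bijective morphism of manifolds that is nowhere smooth. So bijectivity no longer implies isomorphism, and generic smoothness fails. The proof above relies on neither.

\begin{corollary}[of the proof of Theorem~\ref{thm:main}]\label{cor:charp}
Theorem~\ref{thm:main} holds over every algebraically closed field of characteristic different from $2$.
\end{corollary}

\begin{proof}
The ground field mattered only for the inclusion $\subseteq$ in \eqref{eq:lie}. Consider the $\theta$-stable group $\sR=\sB_y\cap\theta(\sB_y)$. The two Borel subgroups share a maximal torus. The intersection of their Lie algebras is spanned by the Lie algebras of this torus and of their common root subgroups, so it equals $\Lie\sR$. As $\theta$ fixes $\Lie\sK$ pointwise, we get
\[
\Lie\sK\cap\Lie\sB_y\subseteq(\Lie\sR)^\theta.
\]
If a semisimple element $s$ of a linear algebraic group normalizes a closed subgroup $\sR$, then $(\Lie\sR)^s=\Lie(\sR^s)$ \cite[9.1]{Borel}. This applies to $\theta\in\sG\rtimes\langle\theta\rangle$, whose order is invertible in the field. The identity component of $\sR^\theta$ lies in $\sK\cap\sB_y$, and \eqref{eq:lie} follows.
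\end{proof}

\section{Two examples in type $A$}

Take $(\sG,\sK)=(\mathsf{SL}_3,\mathsf{SO}_3)$. A flag is a point $p$ on a line $\ell$ in $\mathbb{P}^2$; the map $\pi_1$ forgets $p$, and $\pi_2$ forgets $\ell$. Let $C$ be the conic preserved by $\sK$, with tangent line $\ell_c$ at $c\in C$. The closed orbit is $Y_0=\{(c,\ell_c)\mid c\in C\}$. The open orbit $\cO$ consists of the flags with $p\notin C$ and $\ell$ not tangent to $C$. In both examples, $Y=X$.

\begin{example}\label{ex:two}
For $Q=(2,1)$,
\[
\bem=\{(c,p,\ell)\mid c\in C,\ p\in\ell_c\cap\ell\},
\]
and $\varphi$ forgets $c$. Two tangents pass through each $p\notin C$, so every fiber over $\cO$ has two points. Thus the fibers in (II) can be disconnected. Since $\varphi^{-1}(\cO)$ is irreducible, it is not the product of $\cO$ with a fiber.\qed
\end{example}

\begin{example}
For $Q=(1,2,1)$, the fiber over a flag $(p',\ell)$ is $\{(c,p)\in C\times\ell\mid p\in\ell_c\}$. If $\ell$ is not tangent to $C$, this is a copy of $C$, of dimension $4-3$ as (II) predicts over $\cO$. If $\ell=\ell_{c_0}$, it is the union of $\{c_0\}\times\ell$ and a copy of $C$, meeting at $(c_0,c_0)$. So (II) does not extend to all points of $Y$.\qed
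\end{example}

\end{document}
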